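\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mM}{\mathscr{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Existence of multiphase quadrature domains]{Multiphase quadrature domains\\ (a necessary and sufficient condition for existence)}
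\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the existence of a strong multiphase quadrature domain for subharmonic functions. It applies to any number of phases and to arbitrary positive measures with disjoint compact supports. The condition is expressed through a multiphase partial balayage, which we construct from a sequence of ordinary obstacle problems whose solutions approach it alternately from above and from below.

We then obtain optimal forms of two existence theorems of Kow, Shahgholian and Sj\"odin. The constant $2^n$ in their concentration condition is replaced by the sharp constant $(n/2)^{n/(n-2)}$, or $e$ in the plane, and each support may touch the one-phase domains of the other measures. Moreover, given nonzero measures admit a quadrature domain for every choice of positive weights if and only if the Newtonian potential of each measure is infinite on its own support.
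\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$, and let $\sfm$ be Lebesgue measure on $\R^n$; we also write $|E|=\sfm(E)$. For an open set $D$, let $\mM(D)$ be the set of positive Radon measures with compact support in $D$. A quadrature domain for subharmonic functions with respect to $\mu$ is a bounded open set $D\supset\supp\mu$ such that $\int s\rmd\mu\le\int_Ds\rmd\sfm$ for all integrable subharmonic functions $s$ on $D$.

In this one-phase setting, existence is decided by partial balayage \cite{GS94,Sak82}. Let $W^\mu$ be the smallest non-negative function with $-\Delta W^\mu\ge\mu-1$ in $\R^n$, and put $\omega(\mu)=\{W^\mu>0\}$. A \emph{strong} quadrature domain, that is, one in which $W^\mu$ is everywhere positive, exists exactly when $\supp\mu\subset\omega(\mu)$.

Two-phase quadrature domains were introduced in \cite{EPS11}, and Gardiner and Sj\"odin \cite{GS12} developed a two-phase partial balayage to construct them. The study of several phases by energy minimization goes back to Arakelyan and Shahgholian \cite{AS16}; see also \cite{KS24}. They observed that a strong measure may push its phase over the support of a weaker one, and they left open the problem of finding the right balance between the measures. The regularity of junctions between phases has recently been studied in \cite{DSS26}.

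Throughout, $m\ge2$, and $\mu_1,\dots,\mu_m\in\mM(\R^n)$ have pairwise disjoint supports. Some of the measures may be zero. We write
\[
K_j=\supp\mu_j,\qquad D_j=\R^n\setminus\bigcup_{\ell\ne j}K_\ell,\qquad W_j=W^{\mu_j},\qquad\omega_j=\omega(\mu_j).
\]
As in \cite{CTV05}, for any $m$-tuple of functions or measures we put $\hat a_j=a_j-\sum_{\ell\ne j}a_\ell$. The following definition is due to Kow, Shahgholian and Sj\"odin \cite{KSS26}.

\begin{definition}\label{def:QD}
Pairwise disjoint bounded open sets $Q_j\supset K_j$, $j=1,\dots,m$, form a \emph{strong $m$-phase quadrature domain} for subharmonic functions with respect to $\mu_1,\dots,\mu_m$ if $Q_j=\{v_j>0\}$ for some non-negative, integrable, lower semicontinuous (LSC) functions $v_j$ such that
\begin{equation}\label{eq:QD}
-\Delta\hat v_j\ge\hat\mu_j-\chi_{Q_j}+\sum_{\ell\ne j}\chi_{Q_\ell}\quad\text{in }\R^n,\qquad j=1,\dots,m.
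\end{equation}
We call this an \emph{$m$-phase quadrature domain} for short.
\end{definition}

Uniqueness is proved in \cite[Theorem~1.3]{KSS26}, and the main existence theorems of that paper cover two cases. In the first \cite[Theorem~1.4]{KSS26},
\begin{equation}\label{eq:old}
\limsup_{r\to0_+}\frac{\mu_j(B_r(x))}{|B_r|}>2^n\ \text{ for all }x\in K_j,\qquad K_j\cap\overline{\omega_\ell}=\emptyset\ \text{ for all }\ell\ne j,
\end{equation}
for every $j$. In the second \cite[Theorem~1.5]{KSS26}, every $\mu_j$ is a finite sum of point masses. The latter result is deduced from a sufficient condition involving interior balls \cite[Corollary~5.11]{KSS26}.

The same paper identifies two obstacles to a complete theory. Adding a third phase may enlarge one of the first two, so the monotone construction of \cite{GS12} does not extend directly. Also, a quadrature domain need not minimize the usual energy over all segregated states. See \cite[Examples~3.1 and~3.8]{KSS26}.

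We get around both obstacles by using an order-\emph{reversing} map. Put
\begin{equation}\label{eq:f}
f_j=\hat\mu_j-1,\qquad g_j(\bfw)=\max_{\ell\ne j}w_\ell^+\quad\text{for }\bfw=(w_1,\dots,w_m),
\end{equation}
and let $T_j\bfw$ be the smallest $v\in L^1_{\rm loc}(\R^n)$ such that
\begin{equation}\label{eq:T}
-\Delta v\ge f_j\quad\text{and}\quad v\ge-g_j(\bfw)\quad\text{in }\R^n.
\end{equation}
This is an ordinary obstacle problem. Starting from the one-phase solutions, define
\[
\bfw^0=(W_1,\dots,W_m),\qquad\bfw^{k+1}=T\bfw^k=(T_1\bfw^k,\dots,T_m\bfw^k).
\]
If $-\Delta v\ge f_j$, then $v-|x|^2/2n$ is superharmonic in $D_j$. We always use the corresponding LSC representative, so $v$ has a value in $(-\infty,+\infty]$ at every point of $D_j\supset K_j$. A \emph{segregated state} is a tuple of non-negative functions with $u_iu_j=0$ a.e.\ for $i\ne j$.

\begin{theorem}\label{thm:main-1}
The iterates are well defined, and there is a segregated state $\bfu$ such that
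\begin{equation}\label{eq:chain}
\bfw^1\le\bfw^3\le\dots\le\hat\bfu\le\dots\le\bfw^2\le\bfw^0,\qquad\bfw^k\to\hat\bfu\ \text{ in }L^1.
\end{equation}
Moreover $-\Delta\hat u_j\ge f_j$, and the following are equivalent.
\begin{enumerate}
\item[(a)] There is an $m$-phase quadrature domain with respect to $\mu_1,\dots,\mu_m$.
\item[(b)] $\hat u_j>0$ on $K_j$ for every $j$.
\item[(c)] There is an odd $k$ such that $w_j^k>0$ on $K_j$ for every $j$.
\end{enumerate}
When these hold, the sets $\{x\in D_j:\hat u_j(x)>0\}$ form such a domain, and any other one differs from it only by Lebesgue null sets.
\end{theorem}

Condition (b) is the multiphase counterpart of $\supp\mu\subset\omega(\mu)$. By (c), whenever a quadrature domain exists, this can be verified by solving finitely many obstacle problems, although we give no bound on their number. For bounded densities, $\bfu$ is also the unique minimizer of a modified energy over all segregated states (Proposition~\ref{prop:energy}).

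We next give explicit conditions. Let $U^\mu$ be the Newtonian potential of $\mu$ (logarithmic if $n=2$), and set
\[
c_2=e,\qquad c_n=\Big(\frac n2\Big)^{n/(n-2)}\quad(n\ge3).
\]
Thus $c_3=27/8$, $c_4=4$, $c_n<2^n$ for all $n$, and $c_n\sim n/2$ as $n\to\infty$.

\begin{theorem}\label{thm:main-2}
Suppose that for every $j$, each point $x\in K_j$ satisfies at least one of the following conditions:
\begin{enumerate}
\item[(i)] $U^{\mu_j}(x)=+\infty$;
\item[(ii)] $x\notin\omega_\ell$ for all $\ell\ne j$, and $\displaystyle\limsup_{r\to0_+}\frac{\mu_j(B_r(x))}{|B_r|}>c_n$.
\end{enumerate}
Then an $m$-phase quadrature domain with respect to $\mu_1,\dots,\mu_m$ exists.
\end{theorem}

Condition (ii) weakens both halves of \eqref{eq:old}. Condition (i) covers point masses and also, for instance, arc length on smooth curves in $\R^3$. Both halves of (ii) are optimal in the following sense.

\begin{theorem}\label{thm:main-3}
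\begin{enumerate}
\item[(a)] There is $\mu_1\in\mM(\R^n)$ with
\[
\limsup_{r\to0_+}\frac{\mu_1(B_r(x))}{|B_r|}\ge c_n\quad\text{for all }x\in K_1,
\]
such that no choice of $\mu_2,\dots,\mu_m$ admits an $m$-phase quadrature domain.
\item[(b)] Suppose that $x\in K_j\cap\omega_i$ for some $i\ne j$, and that $U^{\mu_j}(x)<\infty$. If all the measures except $\mu_i$ are multiplied by a sufficiently small $t>0$, then there is no $m$-phase quadrature domain.
\end{enumerate}
\end{theorem}

In (b) one may take for $\mu_j$ the surface measure of a sphere which enters $\omega_i$ ever so slightly. Then $t\mu_j$ has infinite density on its support for every $t>0$. So no density condition of the form in (ii) allows $K_j$ to enter $\omega_i$. We can also determine exactly when no balance between the masses is needed.

\begin{corollary}\label{cor:weights}
Let $\mu_1,\dots,\mu_m$ be nonzero. An $m$-phase quadrature domain exists with respect to $t_1\mu_1,\dots,t_m\mu_m$ for all $t_1,\dots,t_m>0$ if and only if $U^{\mu_j}\equiv+\infty$ on $K_j$ for every $j$.
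\end{corollary}

For $m=2$ we claim no novelty for a criterion of type (b) in Theorem~\ref{thm:main-1}, or for the use of infinite potentials; see \cite[Sections~4 and~5]{GS12}. Our convergence proof adapts a maximum principle for segregated states used by Wang and Zhang \cite{WZ10}, and in \cite[Section~2]{DSS26} to show that the distance between two solutions is subharmonic. Here it must be applied to functions not yet known to be segregated or continuous. A monotone iteration of obstacle problems was used for the two membranes problem in \cite{GMR23}. The annular quadrature domains behind Theorem~\ref{thm:main-3}(a), and the threshold $e$ at which the hole closes in the plane, are classical \cite{Sak82}.

\section{Partial balayage and Kato's inequality}

We write $U^\mu=\Psi(|\cdot|)*\mu$, normalized by $-\Delta U^\mu=\mu$. We use the following facts on one-phase partial balayage; see \cite{GS94} and \cite[Section~2]{KSS26}. The function $U^\mu-W^\mu$ is continuous, $\omega(\mu)$ is bounded and open, $W^\mu$ increases with $\mu$, and
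\begin{equation}\label{eq:structure}
\Delta W^\mu=(\sfm-\mu)|_{\omega(\mu)}.
\end{equation}

A function $z\in L^1_{\rm loc}$ is \emph{$\delta$-subharmonic} if $\Delta z$ is a signed Radon measure. Let $\cX$ be the vector lattice of compactly supported $\delta$-subharmonic functions on $\R^n$. Pointwise values are limits of averages over balls. These exist and are finite quasi-everywhere (q.e.), that is, outside a polar set, and they define a quasicontinuous representative. An inequality between quasicontinuous functions which holds a.e.\ holds q.e. If $z\in\cX$, then $\min(z^+,1)\in H^1(\R^n)$.

A measure is \emph{diffuse} if it does not charge polar sets. Riesz measures of locally bounded superharmonic functions are diffuse. So are positive elements of $H^{-1}$, and these act on $H_0^1$ by integration of the quasicontinuous representative. For these standard facts see \cite{AG01,Pon16}.

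Write $\sigma=\sigma_d+\sigma_c$ for the decomposition of a measure into a diffuse part and a part carried by a polar set. We need two results about a $\delta$-subharmonic function $z$ on an open set. The first is Kato's inequality in the form of Brezis and Ponce \cite{BP04}:
\begin{equation}\label{eq:kato}
(\Delta z^+)_d\ge\chi_{\{z\ge0\}}(\Delta z)_d,\qquad(-\Delta z^+)_c=\big((-\Delta z)_c\big)^+.
\end{equation}
In particular, lattice operations preserve the property of having a diffuse Laplacian. The second is proved in \cite{APR20}:
\begin{equation}\label{eq:APR}
\text{the absolutely continuous part of $\Delta z$ vanishes a.e.\ on $\{z=0\}$.}
\end{equation}

\begin{lemma}\label{lem:kato}
Let $z$ be $\delta$-subharmonic in an open set.
\begin{enumerate}
\item[(a)] If $z\ge0$, then $(\Delta z)_d\ge0$ on $\{z=0\}$.
\item[(b)] Suppose $\Delta z\ge h-\sigma-\nu$, where $h\in L^1_{\rm loc}$, the measures $\sigma,\nu$ are positive, $\nu$ is diffuse, and $\nu(\{z>0\})=0$. Then $\Delta z^+\ge h\chi_{\{z>0\}}-\sigma$.
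\item[(c)] If in (b) we also have $z\in\cX$, $\sigma=0$ and $h\ge0$ a.e.\ on $\{z>0\}$, then $z\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{eq:kato} to $-z$. For (b), use \eqref{eq:kato} on $\{z>0\}$, and (a) for $z^+$ on $\{z\le0\}$. This gives
\[
(\Delta z^+)_d\ge\chi_{\{z>0\}}(\Delta z)_d\ge h\chi_{\{z>0\}}-\sigma_d.
\]
Also $(-\Delta z)_c\le\sigma_c$, so $(-\Delta z^+)_c\le\sigma_c$. In (c), $z^+$ is subharmonic with compact support, hence zero.
\end{proof}

The constant $c_n$ comes from the next lemma. Put $\lambda=c_n^{1/n}$, so that for all $n\ge2$
\begin{equation}\label{eq:lambda}
\int_1^\lambda t^{1-n}\rmd t=\frac1n,\qquad c_n=\frac{n\lambda^2}2.
\end{equation}

\begin{lemma}\label{lem:mean}
Let $\mu$ be a positive measure, and suppose that $v\ge0$ and $-\Delta v\ge\mu-1$ in a neighborhood of $\overline{B_{\lambda r}(x)}$. Then
\[
v(x)\ge\frac{r^2}{n^2}\Big(\frac{\mu(B_r(x))}{|B_r|}-c_n\Big).
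\]
\end{lemma}

\begin{proof}
The mean of $v$ over $\partial B_R(x)$ is non-negative. Hence Jensen's formula for the superharmonic function $v-|\cdot-x|^2/2n$ gives, for $R\le\lambda r$,
\begin{equation}\label{eq:jensen}
v(x)\ge\int_0^R\frac{\mu(B_t(x))}{n|B_1|t^{n-1}}\rmd t-\frac{R^2}{2n}.
\end{equation}
Take $R=\lambda r$, keep only the range $t\ge r$, where $\mu(B_t(x))\ge\mu(B_r(x))$, and use \eqref{eq:lambda}.
\end{proof}

\section{Multiphase partial balayage}

Fix an open ball $B$ containing all the sets $K_j$ and $\overline{\omega_j}$. Let $G\sigma$ be the Green potential in $B$ of $\sigma|_B$, and put $F_j=Gf_j$. The reason for using $\hat\mu_j$ rather than $\mu_j$ in \eqref{eq:f} is the relation
\begin{equation}\label{eq:pair}
f_i+f_j=-2-2\sum_{\ell\ne i,j}\mu_\ell\le-2\qquad(i\ne j).
\end{equation}
Define
\[
\cC=\big\{\bfw\in\cX^m:\ -\Delta w_j\ge f_j\ \text{ and }\ -g_j(\bfw^0)\le w_j\le W_j\ \text{ for all }j\big\}.
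\]
Then $\bfw^0\in\cC$. The components of every $\bfw\in\cC$ vanish outside a fixed compact subset of $B$. By the minimum principle they satisfy $w_j\ge F_j$ in $B$.

\begin{lemma}\label{lem:T}
$T$ is a well-defined, order-reversing map of $\cC$ into itself. If $\bfw\in\cC$ and $v=T_j\bfw$, then $v-F_j\in H_0^1(B)$, with norm bounded independently of $\bfw$. The measure $\nu=-\Delta v-f_j$ is diffuse, and
\begin{equation}\label{eq:compl}
\nu\big(\{v+g_j(\bfw)>0\}\big)=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=-F_j-g_j(\bfw)$ in $B$. We have $\phi\le-F_j$, and $-F_j$ is bounded above outside any neighborhood of $\bigcup_{\ell\ne j}K_\ell$. Near $K_\ell$, $\ell\ne j$, we use $g_j(\bfw)\ge w_\ell\ge F_\ell$ and \eqref{eq:pair} to get
\[
\phi\le-F_j-F_\ell=2G\sfm+2\sum_{i\ne j,\ell}G\mu_i.
\]
The right side is bounded near $K_\ell$, because the supports are disjoint. So there is a constant $L$, independent of $\bfw$, such that
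\[
\phi\le S:=\min\Big(L,\ G\sfm+\sum_iG\mu_i\Big)\in H_0^1(B).
\]

Let $s$ be the unique minimizer of the Dirichlet integral among functions in $H_0^1(B)$ which are $\ge\phi$ a.e. Then $s$ is a Green potential and $\|\nabla s\|_2\le\|\nabla S\|_2$. Suppose that $s'\ge0$ is superharmonic in $B$ and $s'\ge\phi$ a.e. Then $\min(s,s')$ is a potential below $s$, so its energy is no larger than that of $s$. Hence $s\le s'$.

Put $v=F_j+s$ in $B$ and $v=0$ elsewhere. Taking $s'=W_j-F_j$ gives $v\le W_j$, while $v\ge-g_j(\bfw)\ge-g_j(\bfw^0)$. Thus $v$ vanishes near $\partial B$ and satisfies \eqref{eq:T} in all of $\R^n$. Any other solution $v'$ of \eqref{eq:T} is non-negative outside a compact subset of $B$. By the minimum principle, $s'=v'-F_j$ is non-negative in $B$, and so $v'\ge v$. This proves that $v=T_j\bfw$ and $T\bfw\in\cC$. It is clear from \eqref{eq:T} that $T$ reverses order.

The measure $\nu$ equals $-\Delta s$ in $B$, and equals $\sfm$ outside a compact subset of $B$, so it is diffuse. Finally, let $\psi=\min(1,v+g_j(\bfw))\in H_0^1(B)$. Then $\psi\ge0$, and $s-t\psi\ge\phi$ for $0\le t\le1$. Minimality gives $\int\psi\rmd\nu\le0$, which is \eqref{eq:compl}.
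\end{proof}

\begin{theorem}\label{thm:balayage}
There is exactly one segregated state $\bfu\in\cX^m$ such that, for every $j$,
\begin{equation}\label{eq:P}
\nu_j:=-\Delta\hat u_j-f_j\ \text{ is a positive diffuse measure},\qquad\nu_j(\{u_j>0\})=0.
\end{equation}
It satisfies \eqref{eq:chain}, and $\hat u_j-F_j\in H_0^1(B)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the two limits.} By Lemma~\ref{lem:T}, $\bfw^1\le\bfw^0$ and $\bfw^2\le\bfw^0$. Applying $T$ repeatedly, we obtain
\[
\bfw^1\le\bfw^3\le\dots\le\bfw^2\le\bfw^0.
\]
Let $\bfa\le\bfb$ be the $L^1$ limits of the odd and the even iterates, respectively. Both belong to $\cC$, and
\begin{equation}\label{eq:ab}
a_j\ge-g_j(\bfb).
\end{equation}
Along each parity, $w_j^k-F_j$ converges weakly in $H_0^1(B)$. Hence the positive measures
\[
\alpha_j=-\Delta a_j-f_j,\qquad\beta_j=-\Delta b_j-f_j
\]
are diffuse. Along odd $k$, the superharmonic functions $w_j^k-F_j$ increase everywhere in $B$ to $a_j-F_j$, so $w_j^k\nearrow a_j$ q.e.

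We claim that
\begin{equation}\label{eq:beta}
\beta_j\big(\{b_j+g_j(\bfa)>0\}\big)=0.
\end{equation}
Fix an odd $p$, and put $\psi_p=\min\big(1,(b_j+g_j(\bfw^p))^+\big)\in H_0^1(B)$. For even $k>p$ we have
\[
w_j^k+g_j(\bfw^{k-1})\ge b_j+g_j(\bfw^p)\quad\text{q.e.}
\]
By \eqref{eq:compl}, the integral of $\psi_p$ against $-\Delta w_j^k-f_j$ is therefore zero. Weak convergence gives $\int\psi_p\rmd\beta_j=0$. Letting $p\to\infty$, we obtain \eqref{eq:beta} by monotone convergence.

\emph{Step 2: the limits coincide.} Put $\delta_j=b_j-a_j\ge0$ and $\delta=\max_j\delta_j\in\cX$. The measures $\Delta\delta_j=\alpha_j-\beta_j$ are diffuse, and hence so is $\Delta\delta$. Let
\[
E_j=\{\delta=\delta_j\}\cap\{b_j+g_j(\bfa)>0\}.
\]
These sets cover $\{\delta>0\}$ up to a polar set. Indeed, consider a point at which all the functions are finite, \eqref{eq:ab} holds, and $\delta=\delta_j>0$. Suppose that it does not lie in $E_j$, and choose $\ell\ne j$ with $g_j(\bfb)=b_\ell^+$ there. Then
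\[
0<\delta=b_j-a_j\le g_j(\bfb)-g_j(\bfa)\le b_\ell^+-a_\ell^+.
\]
This forces $b_\ell>0$ and $\delta\le b_\ell-a_\ell$, so the point lies in $E_\ell$.

Lemma~\ref{lem:kato}(a), applied to $\delta-\delta_j$, and \eqref{eq:beta} show that
\[
\Delta\delta\ge\Delta\delta_j=\alpha_j\ge0\quad\text{on }E_j.
\]
The same lemma gives $\Delta\delta\ge0$ on $\{\delta=0\}$. Thus $\delta$ is subharmonic with compact support, and so $\delta=0$.

\emph{Step 3: segregation.} Write $\bfw=\bfa=\bfb$ and $\nu_j=\beta_j$. For $i\ne j$ let $z=w_i+w_j$. By \eqref{eq:pair}, $\Delta z\ge-\nu_i-\nu_j$. On $\{z>0\}$ we have $w_i>-w_j\ge-g_i(\bfw)$, and likewise $w_j>-g_j(\bfw)$. By \eqref{eq:beta}, neither $\nu_i$ nor $\nu_j$ charges this set. Lemma~\ref{lem:kato}(c) now gives $w_i+w_j\le0$.

It follows that the functions $u_j=w_j^+$ form a segregated state. Where $w_\ell>0$, we have $-w_\ell=-g_j(\bfw)\le w_j\le-w_\ell$ for all $j\ne\ell$. Where no $w_\ell$ is positive, \eqref{eq:ab} shows that all of them vanish. Hence $\bfw=\hat\bfu$. Every segregated state $\bfv$ satisfies
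\begin{equation}\label{eq:seg}
\hat v_j+g_j(\hat\bfv)=v_j,
\end{equation}
so \eqref{eq:beta} gives \eqref{eq:P}.

\emph{Step 4: uniqueness.} Let $\bfv\in\cX^m$ be a segregated state satisfying \eqref{eq:P}, with measures $\nu_j'$. Suppose that $z\in\cX$ satisfies $-\Delta z\ge f_j$ and $z\ge-g_j(\hat\bfv)$. Then $\Delta(\hat v_j-z)\ge-\nu_j'$, and $\{\hat v_j>z\}\subset\{v_j>0\}$ q.e.\ by \eqref{eq:seg}. So $\hat v_j\le z$ by Lemma~\ref{lem:kato}(c).

The choice $z=W_j$ shows that $\hat\bfv\le\bfw^0$, and therefore $\hat\bfv\in\cC$. The choice $z=T_j\hat\bfv$ shows that $\hat\bfv\le T\hat\bfv$, and the reverse inequality holds by the definition of $T$. Applying $T$ repeatedly to $\hat\bfv\le\bfw^0$, we find that $\bfw^{2k+1}\le\hat\bfv\le\bfw^{2k}$ for all $k$. Hence $\bfv=\bfu$.
\end{proof}

We call $\bfu$ the \emph{multiphase partial balayage potential} of $\mu_1,\dots,\mu_m$. From now on $\bfu$ and $\nu_j$ are as in Theorem~\ref{thm:balayage}. We also put $K=\bigcup_jK_j$ and $Z=\bigcap_j\{u_j=0\}$.

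\begin{lemma}\label{lem:est}
For every $j$,
\begin{gather}
\Delta u_j\ge\chi_{\{u_j>0\}}-\mu_j,\label{eq:sub}\\
\nu_j\ge2\chi_{\{\hat u_j<0\}}+\chi_{Z\setminus K},\label{eq:nu}\\
W_j-\sum_{\ell\ne j}G\mu_\ell\le\hat u_j\le W_j\quad\text{a.e.\ in }B.\label{eq:sandwich}
\end{gather}
\end{lemma}

\begin{proof}
We have $\Delta\hat u_j\ge1-\mu_j-\nu_j$ and $u_j=\hat u_j^+$, so \eqref{eq:sub} follows from Lemma~\ref{lem:kato}(b).

For \eqref{eq:nu} it suffices to bound the density of the absolutely continuous part of $\nu_j$. On $Z\setminus K$ this density is $1$ a.e., by \eqref{eq:APR} applied to $\hat u_j$. On $\{u_\ell>0\}$, $\ell\ne j$, both $\hat u_j+\hat u_\ell$ and $\nu_\ell$ vanish. There \eqref{eq:APR} applied to $\hat u_j+\hat u_\ell$, together with \eqref{eq:pair}, shows that the density is at least $2$ a.e.

The upper bound in \eqref{eq:sandwich} is part of \eqref{eq:chain}. By this bound and \eqref{eq:structure}, $u_\ell\le W_\ell\le G\mu_\ell$ in $B$. Hence $z=\hat u_j+\sum_{\ell\ne j}G\mu_\ell$ satisfies $z\ge0$ and $-\Delta z\ge\mu_j-1$ in $B$. The function $\min(z,W_j)$ vanishes near $\partial B$, and after extension by zero it satisfies the same two inequalities in $\R^n$. By the minimality of $W_j$ we get $z\ge W_j$.
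\end{proof}

The next result is not needed for the main theorems. It shows that energy minimization and partial balayage agree for any number of phases, provided that $\mu_j-1$ is replaced by $\hat\mu_j-1$ in the functional of \cite{AS16,KSS26}. The computation is related to that in \cite[Proposition~3.7]{KSS26}.

\begin{proposition}\label{prop:energy}
If $\mu_1,\dots,\mu_m\in L^\infty(\R^n)$, then $\bfu$ is the unique minimizer of
\[
\cJ(\bfv)=\sum_{j=1}^m\int\big(|\nabla v_j|^2-2f_jv_j\big)\rmd\sfm
\]
over all segregated states $\bfv\in H^1(\R^n)^m$.
\end{proposition}

\begin{proof}
Here $F_j\in H_0^1(B)$, so $\bfu\in H^1(\R^n)^m$. We may assume that $\bfv$ is integrable, since otherwise $\cJ(\bfv)=+\infty$. By the definition of $\nu_j$,
\[
\int f_jv_j\rmd\sfm=\int\nabla\hat u_j\cdot\nabla v_j\rmd\sfm-\int v_j\rmd\nu_j.
\]
In particular $\cJ(\bfu)=-\sum_j\int|\nabla u_j|^2\rmd\sfm$. Let $d=\sum_j|u_j-v_j|$. Then $d=|v_j-\hat u_j|$ on $\{v_j>0\}$, and $d=\sum_ju_j$ where $\bfv=0$. Therefore
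\[
\sum_j\big(|\nabla v_j|^2-2\nabla\hat u_j\cdot\nabla v_j+|\nabla u_j|^2\big)=|\nabla d|^2\quad\text{a.e.}
\]
We conclude that
\[
\cJ(\bfv)-\cJ(\bfu)=\int|\nabla d|^2\rmd\sfm+2\sum_j\int v_j\rmd\nu_j,
\]
which is positive unless $\bfv=\bfu$.
\end{proof}

\section{Proof of Theorem \ref{thm:main-1}}

The assertions about the iterates are contained in Lemma~\ref{lem:T} and Theorem~\ref{thm:balayage}. It remains to prove the equivalences.

\emph{(b) implies (a).} The sets $Q_j=\{x\in D_j:\hat u_j(x)>0\}$ are bounded and open, and $K_j\subset Q_j$. They are pairwise disjoint, since $Q_i\cap Q_j$ is open and has measure zero. Define $v_j=\hat u_j$ in $Q_j$ and $v_j=0$ elsewhere. This function is LSC. It equals $u_j$ a.e.\ in $D_j$, and also a.e.\ on each $K_\ell\subset Q_\ell$, $\ell\ne j$, where both vanish. Since $Z\cap K$ has measure zero, \eqref{eq:nu} becomes
\begin{equation}\label{eq:nuQD}
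-\Delta\hat v_j-f_j\ge1-\chi_{Q_j}+\sum_{\ell\ne j}\chi_{Q_\ell}.
\end{equation}
This is \eqref{eq:QD}.

\emph{(a) implies (b).} Let $Q_j$ and $v_j$ be as in Definition~\ref{def:QD}. By \eqref{eq:nuQD}, $\nu_j'=-\Delta\hat v_j-f_j$ is a positive measure. Thus $\hat v_j$ and $v_j=\hat v_j^+$ belong to $\cX$. Using the canonical LSC representative of $\hat v_j$ in $D_j$, define the open sets
\[
O_j=\{x\in D_j:\hat v_j(x)>0\}.
\]
The given function $v_j$ is LSC and positive in $Q_j$, so $Q_j\subset O_j$. Moreover $O_j\setminus Q_j$ has measure zero.

Let $\ell\ne j$. In $O_j$ we have $\hat v_j+\hat v_\ell=0$ and $f_j+f_\ell=-2$, so $\nu_j'+\nu_\ell'=2$ there. On the other hand, \eqref{eq:nuQD} gives $\nu_\ell'\ge2$ in $O_j$. Hence
\begin{equation}\label{eq:Oj}
\nu_j'=0\quad\text{and}\quad\nu_\ell'=2\qquad\text{in }O_j.
\end{equation}
In particular, all the measures $\nu_j'$ are diffuse near $K$. In $\R^n\setminus K$, each $\hat v_j$ is locally bounded below, and so it is also locally bounded above, because $\hat v_j\le-\hat v_\ell$. Thus $\nu_j'$ is diffuse there as well.

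The quasicontinuous representative of $v_j$ vanishes q.e.\ outside $O_j$. By \eqref{eq:Oj}, $\bfv$ therefore satisfies \eqref{eq:P}, and Theorem~\ref{thm:balayage} gives $\bfv=\bfu$ a.e. So
\[
K_j\subset Q_j\subset O_j=\{x\in D_j:\hat u_j(x)>0\}.
\]
This proves (b) and the last assertion of the theorem. If the $v_j$ are normalized as limits of their averages, then $Q_j=O_j$ exactly.

\emph{(b) is equivalent to (c).} Along odd $k$, the functions $w_j^k-|x|^2/2n$ form an increasing sequence of superharmonic functions in $D_j$. Their limit is superharmonic, so $w_j^k\nearrow\hat u_j$ at every point of $D_j$. Thus $\{x\in D_j:\hat u_j(x)>0\}$ is the increasing union of the open sets $\{x\in D_j:w_j^k(x)>0\}$. The equivalence follows from the compactness of $K_j$. \qed

\begin{remark}
The hypotheses of \cite[Theorem~4.1]{KSS26} imply (c) already with $k=1$. Indeed, under those hypotheses $w_j^1\ge0$ and $-\Delta w_j^1\ge\mu_j-1$ outside $\bigcup_{\ell\ne j}\overline{\omega_\ell}$. So $w_j^1$ dominates there the restricted one-phase potential which that theorem assumes to be positive on $K_j$.
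\end{remark}

Every two-phase existence theorem can now be transferred to $m$ phases.

\begin{corollary}
Suppose that for each $j$ the pair $\big(\mu_j,\sum_{\ell\ne j}\mu_\ell\big)$ admits a two-phase quadrature domain. Then $\mu_1,\dots,\mu_m$ admit an $m$-phase quadrature domain.
\end{corollary}

\begin{proof}
Fix $j$, and let $y$ be the difference of the two functions belonging to the pair. Then $y>0$ on $K_j$, and the two inequalities in \eqref{eq:QD} give $-\Delta y=\hat\mu_j-\sgn y$. By \eqref{eq:nu},
\[
\Delta(y-\hat u_j)\ge\sgn y-1+2\chi_{\{\hat u_j<0\}}.
\]
Where $y>\hat u_j$, either $y>0$ or $\hat u_j<0$, so the right side is non-negative. Lemma~\ref{lem:kato}(c) gives $\hat u_j\ge y$, and Theorem~\ref{thm:main-1} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main-2}}

The main difficulty is that $K_j$ may touch $\partial\omega_\ell$. We show that the phases exert no force on each other near such a point. The proof combines a sliding argument with the quadratic barrier familiar from nondegeneracy estimates for the obstacle problem.

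\begin{proposition}\label{prop:touch}
Let $x_0\in D_j$, and suppose that $x_0\notin\omega_\ell$ for all $\ell\ne j$. Then, in a neighborhood of $x_0$, the functions $u_\ell$, $\ell\ne j$, are continuous and vanish at $x_0$, and
\[
-\Delta u_j\ge\mu_j-1.
\]
\end{proposition}

\begin{proof}
Fix $\ell\ne j$, and write $W=W_\ell$ and $h=W-u_\ell\ge0$. By \eqref{eq:structure} and \eqref{eq:sub},
\[
\Delta h\le\chi_{\{u_\ell=0\}}\le h/W\quad\text{in }\omega_\ell.
\]
The function $1/W$ is locally bounded in $\omega_\ell$, so the strong maximum principle applies. (If $\Delta h\le ch$, then $h(x)\cos(\sqrt c\,t)$ is superharmonic in $(x,t)$ for small $|t|$.) Thus, in each component of $\omega_\ell$, either $h=0$ or $h$ is locally bounded below by positive constants. Let $\Omega$ be the union of the components in which $h=0$.

Choose $r>0$ with $B_{2r}(x_0)\subset D_j$. In this ball $\Delta W=\chi_{\omega_\ell}$, so $W\in W^{2,p}_{\rm loc}\cap C^1$ for all $p<\infty$. Both $W$ and $\nabla W$ vanish outside $\omega_\ell$, and in particular on $\partial\Omega$. Therefore $W\chi_\Omega$ is continuous and $\Delta(W\chi_\Omega)=\chi_\Omega$ in the ball. By \eqref{eq:sub}, the function $v=u_\ell-W\chi_\Omega$ satisfies
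\[
\Delta v\ge\chi_{\{v>0\}},\qquad0\le v\le W\qquad\text{in }B_{2r}(x_0).
\]
We take its upper semicontinuous (subharmonic) representative. By the choice of $\Omega$, we have $v<W$ at every point of the ball where $W>0$.

We claim that $v=0$ near $x_0$. On the compact set $\partial B_r(x_0)\cap\{W\ge r^2/4n\}$, the difference $W-v$ has a positive lower bound. So there is $\eta>0$ such that $(1+\eta)v<W$ on this set. On the rest of the sphere, $(1+\eta)v\le W+\eta r^2/4n$. Hence
\[
(1+\eta)v<q\quad\text{on }\partial B_r(x_0),\qquad\text{where }q(x)=W(x)+\frac\eta{2n}|x-x_0|^2.
\]
By upper semicontinuity and compactness, for all sufficiently small $y\in\R^n$ the function
\[
z(x)=(1+\eta)v(x+y)-q(x)
\]
is negative near $\partial B_r(x_0)$. Since $\Delta q\le1+\eta$, we have
\[
\Delta z\ge-(1+\eta)\chi_{\{v(\cdot+y)=0\}}.
\]
The right side vanishes on $\{z>0\}$, because $q\ge0$. By Lemma~\ref{lem:kato}(b), $z^+$ is subharmonic in $B_r(x_0)$, and so it is zero. Evaluating at $x_0$ gives $(1+\eta)v(x_0+y)\le q(x_0)=0$. This proves the claim.

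Near $x_0$ we thus have $u_\ell=W\chi_\Omega$. This function is continuous, vanishes at $x_0$, and satisfies $\Delta u_\ell=\chi_{\{u_\ell>0\}}$. As this holds for every $\ell\ne j$, \eqref{eq:nu} gives
\[
-\Delta u_j=-\Delta\hat u_j-\sum_{\ell\ne j}\Delta u_\ell\ge\mu_j-1+2\chi_{\{\hat u_j<0\}}-\chi_{\{\hat u_j<0\}}\ge\mu_j-1
\]
near $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-2}]
By Theorem~\ref{thm:main-1}, it suffices to show that $\hat u_j(x)>0$ for each $x\in K_j$. If (i) holds, then $W_j(x)=+\infty$, while $G\mu_\ell$ is harmonic near $x$ for $\ell\ne j$. So $\hat u_j(x)=+\infty$ by \eqref{eq:sandwich}.

If (ii) holds, then Proposition~\ref{prop:touch} shows that $\hat u_j(x)=u_j(x)$, and that $-\Delta u_j\ge\mu_j-1$ near $x$. There are arbitrarily small $r$ with $\mu_j(B_r(x))>c_n|B_r|$. Hence $u_j(x)>0$ by Lemma~\ref{lem:mean}.
\end{proof}

\begin{remark}
Since $\hat u_j\le W_j$, the hypotheses also give $K_j\subset\omega_j$, so each $\mu_j$ has a strong one-phase quadrature domain. The proof shows, moreover, that the density condition in (ii) can be replaced by the requirement that the right side of \eqref{eq:jensen}, with $\mu=\mu_j$, is positive for arbitrarily small $R$. For example, $\liminf_{r\to0_+}\mu_j(B_r(x))/|B_r|>1$ is enough.
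\end{remark}

\section{Proof of Theorem \ref{thm:main-3} and Corollary \ref{cor:weights}}

\begin{proof}[Proof of Theorem \ref{thm:main-3}]
(a) Given an annulus $A=\{a<|x|<b\}$, define $r\in(a,b)$ by
\[
\Psi(r)=\frac1{|A|}\int_A\Psi(|y|)\rmd\sfm(y).
\]
Let $\sigma$ be the uniform measure of mass $|A|$ on $\partial B_r$. By Newton's theorem, the continuous radial function $v=U^\sigma-U^{\chi_A}$ vanishes for $|x|\le a$ and for $|x|\ge b$. Its radial derivative at radius $t\ne r$ is
\[
\frac{|A\cap B_t|-\sigma(B_t)}{n|B_1|t^{n-1}}.
\]
This lies in $(0,t/n)$ for $a<t<r$, and it is negative for $r<t<b$. Hence $0\le v\le b^2/2n$.

The mean of $|y|^{2-n}$ over $B_b$ is $\frac n2b^{2-n}$ for $n\ge3$, and the mean of $\log|y|$ over $B_b$ is $\log b-\frac12$ for $n=2$. It follows that
\begin{equation}\label{eq:ratio}
\frac br\to\lambda\quad\text{and}\quad\frac{|A|}{|B_r|}\to c_n\qquad\text{as }\frac ab\to0.
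\end{equation}

Now choose annuli $A_k$ with $b_{k+1}\le a_k/2$ and $a_k/b_k\to0$, and let $r_k,\sigma_k,v_k$ be as above. Put $\mu_1=\sum_k\sigma_k$, so that $K_1=\{0\}\cup\bigcup_k\partial B_{r_k}$. The density of $\mu_1$ is infinite on the spheres. By \eqref{eq:ratio}, its upper density at $0$ is at least $c_n$.

The function $v=\sum_kv_k$ is continuous and non-negative, vanishes at $0$, and satisfies $-\Delta v\ge\mu_1-1$. Hence $W_1\le v$, and so $W_1(0)=0$. Whatever the other measures are, \eqref{eq:sandwich} gives $\hat u_1(0)\le0$. Thus condition (b) of Theorem~\ref{thm:main-1} fails.

(b) The same ball $B$ can be used for all $t\le1$. Let $\bfu^t$ be the multiphase partial balayage potential of the modified measures. By \eqref{eq:sandwich},
\[
\hat u_i^t\ge W_i-t\sum_{\ell\ne i}G\mu_\ell\quad\text{a.e.\ in }B.
\]
We have $W_i(x)>0$. Also $G\mu_\ell(x)<\infty$ for all $\ell\ne i$: for $\ell=j$ this is the hypothesis, and otherwise $x\notin K_\ell$. So for small $t$, the averages of $\hat u_i^t$ over all sufficiently small balls centered at $x$ are positive. If a quadrature domain existed, then $\hat u_i^t$ would be negative a.e.\ in the neighborhood $Q_j$ of $x$. This is a contradiction.
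\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weights}]
Sufficiency follows from Theorem~\ref{thm:main-2}(i). Conversely, suppose that $U^{\mu_j}(x)<\infty$ for some $x\in K_j$. Pick $i\ne j$ and $r>0$ with $K_i\subset B_r(x)$, and then $\tau>0$ with $\tau\mu_i(B_r(x))>c_n|B_r|$. Lemma~\ref{lem:mean}, applied to $W^{\tau\mu_i}$, shows that $x\in\omega(\tau\mu_i)$. By Theorem~\ref{thm:main-3}(b), there is no quadrature domain when $t_i=\tau$ and the remaining weights equal a sufficiently small $t>0$.
\end{proof}

\begin{thebibliography}{GMR23}

\bibitem[APR20]{APR20}
L.~Ambrosio, A.~C. Ponce, and R.~Rodiac.
Critical weak-$L^p$ differentiability of singular integrals.
\emph{Rev. Mat. Iberoam.}, 36:2033--2072, 2020.

\bibitem[AS16]{AS16}
A.~Arakelyan and H.~Shahgholian.
Multi-phase quadrature domains and a related minimization problem.
\emph{Potential Anal.}, 45:135--155, 2016.

\bibitem[AG01]{AG01}
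D.~H. Armitage and S.~J. Gardiner.
\emph{Classical potential theory}.
Springer, London, 2001.

\bibitem[BP04]{BP04}
H.~Brezis and A.~C. Ponce.
Kato's inequality when $\Delta u$ is a measure.
\emph{C. R. Math. Acad. Sci. Paris}, 338:599--604, 2004.

\bibitem[CTV05]{CTV05}
M.~Conti, S.~Terracini, and G.~Verzini.
A variational problem for the spatial segregation of reaction-diffusion systems.
\emph{Indiana Univ. Math. J.}, 54:779--815, 2005.

\bibitem[DSS26]{DSS26}
D.~De~Silva, O.~Savin, and H.~Shahgholian.
Triple junctions in multi-phase obstacle type problems.
arXiv:2610.18270, 2026.

\bibitem[EPS11]{EPS11}
B.~Emamizadeh, J.~V. Prajapat, and H.~Shahgholian.
A two phase free boundary problem related to quadrature domains.
\emph{Potential Anal.}, 34:119--138, 2011.

\bibitem[GS12]{GS12}
S.~J. Gardiner and T.~Sj\"odin.
Two-phase quadrature domains.
\emph{J. Anal. Math.}, 116:335--354, 2012.

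\bibitem[GMR23]{GMR23}
I.~Gonzalvez, A.~Miranda, and J.~D. Rossi.
Monotone iterations of two obstacle problems with different operators.
arXiv:2310.17745, 2023.

\bibitem[GS94]{GS94}
B.~Gustafsson and M.~Sakai.
Properties of some balayage operators, with applications to quadrature domains and moving boundary problems.
\emph{Nonlinear Anal.}, 22:1221--1245, 1994.

\bibitem[KS24]{KS24}
P.-Z. Kow and H.~Shahgholian.
Multi-phase $k$-quadrature domains and applications to acoustic waves and magnetic fields.
\emph{Partial Differ. Equ. Appl.}, 5, Paper No.~13, 2024.

\bibitem[KSS26]{KSS26}
P.-Z. Kow, H.~Shahgholian, and T.~Sj\"odin.
Multiphase quadrature domains (existence and uniqueness).
arXiv:2604.27463, 2026.

\bibitem[Pon16]{Pon16}
A.~C. Ponce.
\emph{Elliptic PDEs, measures and capacities}.
EMS Tracts in Mathematics 23, European Mathematical Society, Z\"urich, 2016.

\bibitem[Sak82]{Sak82}
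M.~Sakai.
\emph{Quadrature domains}.
Lecture Notes in Mathematics 934, Springer, Berlin, 1982.

\bibitem[WZ10]{WZ10}
K.~Wang and Z.~Zhang.
Some new results in competing systems with many species.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 27:739--761, 2010.

\end{thebibliography}

\end{document}
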